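# Resolution of high-order rogue waves of the nonlinear Schrödinger equation for arbitrary internal parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pattern of the $N$th-order rogue wave of the nonlinear Schrödinger equation without assuming any form for its internal parameters. The pattern is governed by the zeros of an Adler–Moser polynomial restricted to a real plane. When these zeros fall into groups of bounded size at mutual distance at least $d$, the solution is a product of lower-order rogue waves, one for each group, with error $O(d^{-2})$ on the whole $(x,t)$-plane. The exponent is sharp, and every choice of parameters admits such a grouping. The orders satisfy $\sum_j n_j(n_j+1)=N(N+1)$ and $n_i+n_j\le N$ for $i\neq j$. We also show that every multiple root can carry every rogue wave of the corresponding order, and that two prescribed rogue waves of orders $n_1,n_2$ can coexist far apart if and only if $n_1+n_2\le N$.

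## 1. Introduction

The rational solutions of the focusing nonlinear Schrödinger (NLS) equation are a standard model for large waves that rise from a uniform background and then disappear. The first of them was found by Peregrine [1] and has been observed in optical fibers and water tanks [2, 3]. The solution of order $N$ [4–6] has $N-1$ complex internal parameters. When these are large, it breaks into peaks arranged in geometric patterns [7].

In 2021, Yang and Yang [8] explained the patterns with one large parameter through the Yablonskii–Vorob'ev hierarchy. For parameters $a_{2j+1}=\kappa_jA^{2j+1}$, they showed that simple roots of an Adler–Moser polynomial $\Theta_N$ produce Peregrine waves [9]. Lin and Ling [10] began the study of multiple roots. They treated a claw-like family, whose root structure they assumed on numerical evidence, and the triple roots of $\Theta_4$. They found that suitable corrections to the parameters place a lower-order rogue wave at such a root.

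In 2025, Yang and Yang [11] treated all multiple roots for the uncorrected parameters and obtained triangular clusters with error $O(A^{-1/3})$. Multi-component equations are studied in [12, 13], and [12] also places lower-order waves at multiple roots. The root simplicity assumed in several of these works was recently proved in part [14].

These results follow a prescribed curve in parameter space, and their errors are of first order in the inverse distance between peaks. What does a rogue wave look like for arbitrary parameters, where clusters may be nested on many scales? Which lower-order waves can appear together?

Our main result, Theorem 1, answers the first question by a product formula. It is uniform in the parameters and in $(x,t)$, it has a sharp second-order error, and it needs no hypothesis on the simplicity of roots. Theorem 2 describes the multiple-root region for every $N$, every multiple root and all lower-order corrections to the parameters. Theorem 3 answers the second question for pairs.

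Section 2 contains the solution formula and the facts about multiple roots that we need. The theorems are stated in Sec. 3, illustrated in Sec. 4 and proved in Sec. 5. Section 6 discusses what remains open.

## 2. Preliminaries

### 2.1. Rogue wave solutions of the NLS equation

We consider
$$\mathrm iq_t+q_{xx}+2|q|^2q=0 \tag{1}$$
and identify $(x,t)$ with $z=x+2\mathrm it$.

A vector $y=(y_1,y_3,\dots,y_{2N-1})\in\mathbb C^N$ is identified with the odd power series having these coefficients, truncated below degree $2N$. We write
$$\mathbf 1=(1,0,\dots,0),\quad \lambda\cdot y=(\lambda^ky_k)_k,\quad |y|=\max_k|y_k|,\quad \langle y\rangle=\max_k|y_k|^{1/k},\quad \Gamma_n=\tfrac12n(n+1).$$
For $n\le N$ we embed $\mathbb C^n$ in $\mathbb C^N$ by appending zeros. Objects of order $n$ depend only on the first $n$ entries of their argument.

For $a\in\mathbb C^N$ put
$$f=f(z;a)=a(\epsilon)+x\sinh\epsilon+\mathrm it\sinh2\epsilon,\qquad w=2\tanh(\epsilon/2). \tag{2}$$
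The $N$th-order rogue wave is $q^{[N]}=\mathrm e^{2\mathrm it}\hat q^{[N]}(z;a)$, where
$$\hat q^{[N]}=\frac{\tau^{(1)}}{\tau^{(0)}},\qquad \tau^{(l)}=\det_{1\le i,j\le N}\Big(\sum_{v=0}^{2N-1}4^{-v}\,[\epsilon^{2i-1}]\big(w^v\mathrm e^{f+l\epsilon}\big)\;\overline{[\epsilon^{2j-1}]\big(w^v\mathrm e^{f-l\epsilon}\big)}\Big). \tag{3}$$
Here $[\epsilon^k]$ extracts a coefficient. This is the formula of [6, 8] in the normalization of [10, Eq. (24)]. We keep the parameter $a_1$, which accounts for translations. For $N=1$ and $a=0$, (3) is the Peregrine wave
$$\hat q^{[1]}(z)=1-\frac{4(1+4\mathrm it)}{1+4x^2+16t^2}.$$

For a series $\phi(\epsilon)$, let $\tilde\phi$ be the same series re-expanded in $w$. On $\mathbb C^N$ the map $a\mapsto\tilde a$ is linear and lower triangular with unit diagonal. Since $\sinh\epsilon=w/(1-w^2/4)$ and $\sinh2\epsilon=2w(1+w^2/4)/(1-w^2/4)^2$, we have
$$y(z):=\tilde f=\tilde a+\ell(z),\qquad \ell_k(z)=2^{1-k}(x+2\mathrm ikt). \tag{4}$$
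The map $\ell$ is real-linear, and $\ell_1(z)=z$. The series $\epsilon$ itself becomes the vector $\sigma$ with $\sigma_k=2^{1-k}/k$.

### 2.2. Adler–Moser polynomials and their root structures

The Adler–Moser polynomials [15] are $\Theta_0=1$ and
$$\Theta_n(y)=\prod_{k=1}^n(2k-1)!!\ \det_{1\le i,j\le n}S_{2i-j}(y),\qquad \sum_kS_k(y)w^k=\mathrm e^{y(w)}. \tag{5}$$
They are monic in $y_1$, and homogeneous of weight $\Gamma_n$ when $y_k$ has weight $k$. The usual one-variable polynomial is $\Theta_N(z,\kappa_1,\dots,\kappa_{N-1})$. We set
$$p_y(s)=\Theta_N(y+s\mathbf 1),\qquad F(z)=\Theta_N(y(z)),\qquad Z=\{z:F(z)=0\}. \tag{6}$$
The function $F$ is a polynomial in $x$ and $t$. It is not holomorphic in $z$ when $N\ge2$.

Let $g_k$ be independent circular complex Gaussian variables with $\mathbb E|g_k|^2=4^{-k}/k$. For a nonzero entire function $T$ of at most exponential growth, define
$$\mathcal Q[T]=\frac{\mathbb E\big[T(g+\sigma)\overline{T(g-\sigma)}\big]}{\mathbb E|T(g)|^2},\qquad U_n(y)=\mathcal Q[\Theta_n(y+\cdot)]. \tag{7}$$

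**Proposition 1.** *For all $N$, $a$ and $z$,*
$$\hat q^{[N]}(z;a)=U_N(\tilde a+\ell(z)). \tag{8}$$

Let $\Sigma_n$ be the set of $y\in\mathbb C^N$ for which $p_y$ vanishes at $s=0$ to order exactly $\Gamma_n$. Thus $z_0$ is a root of multiplicity $\Gamma_n$ precisely when $(z_0,\kappa_1,\dots,\kappa_{N-1})\in\Sigma_n$. Write $y_<$ for the first $n$ entries of $y$ and $y_>$ for the others.

**Proposition 2.**

1. *The sets $\Sigma_0,\dots,\Sigma_N$ partition $\mathbb C^N$. A vector $y$ lies in $\Sigma_n$ if and only if $N-n$ is the least degree of a nonzero polynomial $P$ with*
$$\mathrm e^{2y(w)}P(-w)\equiv P(w)\pmod{w^{2N}}. \tag{9}$$
*The monic $P$ of least degree is unique and depends continuously on $y\in\Sigma_n$. Also, $\Sigma_N=\{0\}$.*

2. *Near $y^0\in\Sigma_n$, the set $\Sigma_n$ is a holomorphic graph $y_<=\Phi(y_>)$. Put $\mathfrak b(y)=y_<-\Phi(y_>)$ and $D(w)=P(w)P(-w)$, where $P$ has least degree for $y^0$. Then*
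$$\mathfrak b(y^0+\delta)=\operatorname{quo}\big(D\delta \bmod w^{2N},\,D\big)+O(|\delta_>|^2), \tag{10}$$
*where $\operatorname{quo}$ is the quotient in polynomial division.*

3. *If $y\in\Sigma_n$, $y'\in\Sigma_{n'}$ and $\Theta_N(y-y')\ne0$, then $n+n'\le N$.*

The two propositions are proved in Secs. 5.1 and 5.2. That all multiplicities are triangular numbers is known [11, 17].

Put $u(\xi)=\operatorname{artanh}(\xi w)=(\xi^k/k)_k$. The polynomial $\prod_i(1+\xi_iw)$ satisfies (9) exactly when $y=\sum_iu(\xi_i)$. Part 1 is therefore a version of the rational Riemann vanishing theorem of [18].

We shall also use the reversed Bessel polynomial
$$\vartheta_N(w)=\sum_{k=0}^N\frac{(2N-k)!\,N!}{(2N)!\,k!\,(N-k)!}(2w)^k=\prod_{i=1}^N(1+\xi_i^0w). \tag{11}$$
Its zeros are simple, and $\vartheta_N(w)/\vartheta_N(-w)=\mathrm e^{2w}+O(w^{2N+1})$ [19]. Hence $\mathbf 1=\sum_iu(\xi^0_i)$.

## 3. Asymptotics of rogue wave solutions with arbitrary internal parameters

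### 3.1. Asymptotics on the whole plane

**Theorem 1 (Resolution).** *For $N\ge1$ and $r\ge1$ there are constants $C_N$, $C(N,r)$ and $d_0(N,r)$ with the following property. Let $a\in\mathbb C^N$ be arbitrary, and let $z_1,\dots,z_M\in Z$ satisfy*
$$Z\subset\bigcup_j\{|z-z_j|\le r\},\qquad |z_i-z_j|\ge d\quad(i\ne j),\qquad d\ge d_0(N,r). \tag{12}$$

1. *The winding number of $F$ along $|z-z_j|=2r$ is $\Gamma_{n_j}$ for an integer $n_j\ge1$, and*
$$\sum_j\Gamma_{n_j}=\Gamma_N,\qquad n_i+n_j\le N\quad(i\ne j). \tag{13}$$

2. *There are $b^{(j)}\in\mathbb C^{n_j}$ with $\langle b^{(j)}\rangle\le C_Nr$ and $y(z_j)-b^{(j)}\in\Sigma_{n_j}$ for which the following holds. Define $a^{(j)}\in\mathbb C^{n_j}$ by*
$$\tilde a^{(j)}=b^{(j)}+\tfrac14\bar\mu_j\mathbf 1,\qquad \mu_j=\sum_{i\ne j}\frac{\Gamma_{n_i}}{z_j-z_i}. \tag{14}$$
*Then*
$$\sup_{z\in\mathbb C}\Big|\hat q^{[N]}(z;a)-\prod_{j=1}^M\hat q^{[n_j]}(z-z_j;a^{(j)})\Big|\le\frac{C(N,r)}{d^2}. \tag{15}$$

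The exponent in (15) cannot be increased; see Example 5. The next corollary shows that the theorem covers the entire parameter space.

**Corollary 1.** *For every $\eta>0$ there is $r(N,\eta)$ such that, for every $a$, condition (12) can be met with $r\le r(N,\eta)$ and with the right side of (15) at most $\eta$.*

*Moreover, every sequence $a^k\in\mathbb C^N$ has a subsequence along which*
$$\sup_z\Big|\hat q^{[N]}(z;a^k)-\prod_{j=1}^M\hat q^{[n_j]}(z-z_j^k;a^{(j)})\Big|\to0.$$
*Here $M$, $n_j$ and $a^{(j)}$ are fixed, (13) holds, and $|z_i^k-z_j^k|\to\infty$ for $i\ne j$.*

For fully split patterns the formula is explicit in the zeros of $F$.

**Corollary 2.** *Suppose $F$ has $\Gamma_N$ zeros $z_j$ at mutual distance at least $d$, where $d$ exceeds a constant depending on $N$. Then, uniformly in $a$ and $z$,*
$$\hat q^{[N]}(z;a)=\prod_{j=1}^{\Gamma_N}\hat q^{[1]}\Big(z-z_j+\frac14\sum_{i\ne j}\frac1{\bar z_j-\bar z_i}\Big)+O(d^{-2}). \tag{16}$$

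These statements are proved in Sec. 5.4.

### 3.2. Asymptotics in a multiple-root region

Let $y^0=(z_0,\kappa_1,\dots,\kappa_{N-1})\in\Sigma_n$ with $1\le n<N$. For $|A|\to\infty$, take any parameters and base point $z_*=x_*+2\mathrm it_*$ with
$$a_1=0,\qquad a_{2j+1}=\kappa_jA^{2j+1}+o(|A|^{2j+1}),\qquad z_*=z_0A+o(|A|). \tag{17}$$
Then $A^{-1}\cdot f(z_*;a)\to y^0$, and we define the local parameters
$$b=A\cdot\mathfrak b\big(A^{-1}\cdot f(z_*;a)\big)\in\mathbb C^n. \tag{18}$$

**Theorem 2 (Multiple-root region).** *The following statements hold for some $c>0$.*

1. *If $b$ stays bounded, then uniformly for $|z-z_*|\le c|A|$,*
$$\hat q^{[N]}(z;a)=\hat q^{[n]}(z-z_*;b)+O(|A|^{-1}).$$

2. *Suppose $\rho=\langle b\rangle\to\infty$ and $\rho^{-1}\cdot b\to\hat b$. Then the zeros of $F$ in $|z-z_*|\le c|A|$ have the form $z_*+\rho(\hat s+o(1))$, where $\hat s$ runs over the roots of $\Theta_n(\hat b+s\mathbf 1)$. The winding number around each group is the multiplicity of $\hat s$. If $\hat s$ is simple and $\hat z$ is a corresponding zero, then for $|z-\hat z|\le c\rho$,*
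$$\hat q^{[N]}(z;a)=\hat q^{[1]}(z-\hat z)+O(\rho^{-1}).$$

The proof is given in Sec. 5.5.

Suppose in particular that $z_*=z_0A$ and $a_{2j+1}=\kappa_jA^{2j+1}+O(|A|)$ for $j\ge n$. The argument of $\Phi$ in (18) is then $y^0_>+O(|A|^{-2n})$. Hence $b_1=O(|A|^{-1})$ and
$$b_{2j+1}=a_{2j+1}-\kappa_jA^{2j+1}+\frac{x_*+2^{2j+1}\mathrm it_*}{(2j+1)!}+O(|A|^{-1}),\qquad1\le j<n. \tag{19}$$
By choosing $a_3,\dots,a_{2n-1}$, one can therefore place any $n$th-order rogue wave at any root of multiplicity $\Gamma_n$.

### 3.3. Coexistence of two prescribed rogue waves

**Theorem 3 (Coexistence).** *Let $n_1,n_2\ge1$, and fix $a^{(1)}\in\mathbb C^{n_1}$ and $a^{(2)}\in\mathbb C^{n_2}$.*

1. *Let $n_1+n_2=N$. There is $c>0$ such that, for any $z_1,z_2$ with $d=|z_1-z_2|$ large, some $a\in\mathbb C^N$ satisfies*
$$\hat q^{[N]}(z;a)=\hat q^{[n_j]}(z-z_j;a^{(j)})+O(d^{-1})\quad\text{for }|z-z_j|\le cd,\quad j=1,2.$$

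2. *The inequality $n_1+n_2\le N$ is necessary and sufficient for the existence of sequences $a^k,z_1^k,z_2^k$ with $|z_1^k-z_2^k|\to\infty$ and*
$$\hat q^{[N]}(z_j^k+z;a^k)\to\hat q^{[n_j]}(z;a^{(j)})\quad\text{locally uniformly},\quad j=1,2.$$

The proof is given in Sec. 5.6.

## 4. Examples of rogue wave patterns

**Example 1 (claw-like roots).** Let $\kappa_j=z_0^{2j+1}/(2j+1)$ with $z_0\ne0$, so that $y^0=u(z_0)$. Proposition 2 with $P=1+z_0w$ gives $y^0\in\Sigma_{N-1}$.

Next, $y^0+s\mathbf 1=u(z_0)+\sum_iu(s\xi_i^0)$. At $s=-z_0/\xi_i^0$ two terms cancel and $N-1$ remain, so $p_{y^0}(s)=0$. These $N$ roots are distinct and nonzero, and $\Gamma_{N-1}+N=\Gamma_N$. Therefore
$$\Theta_N(z,\kappa)=(2N-1)!!\,z_0^N\,(z-z_0)^{\Gamma_{N-1}}\,\vartheta_N(z/z_0-1).$$
This proves the root structure assumed in [10].

**Example 2 (a triple root of $\Theta_4$).** For $N=4$, $n=2$ and $z_0\neq0$, we have $P=1+z_0w+pw^2$ with $p=(z_0^3-3\kappa_1)/(3z_0)$. By (10), the linear part of $\mathfrak b_3$ is
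$$\delta_3-\frac{3z_0(z_0^3+6\kappa_1)}{(z_0^3-3\kappa_1)^2}\,\delta_5+\frac{9z_0^2}{(z_0^3-3\kappa_1)^2}\,\delta_7.$$
This is the combination that separates the one-triple-root (OTR) patterns of [10] from their modified versions. Formula (10) gives its analogue for all $N$ and $n$.

**Example 3 (two multiple roots).** For $I\subset\{1,\dots,N\}$ let $y=\sum_{i\in I}u(\xi^0_i)$, so that $y-\mathbf 1=\sum_{i\notin I}u(-\xi^0_i)$. Since $\Theta_N(\mathbf 1)=1$, parts 1 and 3 of Proposition 2 show that $p_y$ has roots $0$ and $-1$ of multiplicities exactly $\Gamma_{N-|I|}$ and $\Gamma_{|I|}$. For $N=4$ and $|I|=2$ these are two triple roots, as in the TTR patterns of [10]. Theorem 3 extends those patterns to every $N$ and to arbitrary prescribed waves.

**Example 4 (single-power parameters).** Let $a_{2j+1}=\kappa_jA^{2j+1}$ with $A>0$, and assume that $0$ is not a multiple root. Since $A^{-\Gamma_N}F(As)\to\Theta_N(s,\kappa)$, each simple root yields a zero of $F$.

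At a multiple root, (19) gives $\rho\asymp A^{1/3}$ and $\hat b=(0,\hat b_3,0,\dots)$ with $\hat b_3\ne0$. Thus $\Theta_n(\hat b+s\mathbf 1)$ is a rescaled Yablonskii–Vorob'ev polynomial, whose roots are simple [20]. Theorem 2 then gives the triangular clusters of [11].

Corollary 2 now applies on the whole plane with error $O(A^{-2/3})$, and with error $O(A^{-2})$ if all roots are simple. The local errors in [11] and [9] are $O(A^{-1/3})$ and $O(A^{-1})$, respectively. The gain comes from using the exact zeros of $F$, the shifts in (16) and the product form.

**Example 5 (sharpness).** Let $N=2$, $a=(0,R^3/3-R/4)$ and $\xi=1/R\to0^+$. Then $F=z^3-R^3-\frac34(x-R+6\mathrm it)$. It has the zero $R$ and a conjugate pair of zeros $R\mathrm e^{\pm2\pi\mathrm i/3}+O(\xi)$. Hence $d\sim\sqrt3R$ and $\mu_1=\xi+O(\xi^3)$.

At $z=R+1$, with $Y=1+h_1$,
$$\frac{\Theta_2(y(z)+h)}{3R^2}=Y+\xi Y^2+\xi^2\Big(\frac{Y^3}3-\frac14-h_3\Big).$$
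Using $\mathbb E|g_1|^2=\frac14$, $\mathbb E|g_1|^4=\frac18$ and $\sigma=(1,\frac1{12})$ in (7), we obtain
$$\hat q^{[2]}=\frac{\frac14+\xi+\frac{19}{24}\xi^2}{\frac54+3\xi+\frac{67}{24}\xi^2}+O(\xi^3)=\frac15+\frac8{25}\xi-\frac{218}{375}\xi^2+O(\xi^3).$$
For large $\zeta$ we have $\log\hat q^{[1]}(\zeta)=2\mathrm i\operatorname{Im}\zeta^{-1}-\operatorname{Re}\zeta^{-2}+O(|\zeta|^{-3})$. The product in (16) at the same point is therefore
$$\hat q^{[1]}(1+\xi/4)\,(1-\xi^2/3)+O(\xi^3)=\frac15+\frac8{25}\xi-\frac{58}{375}\xi^2+O(\xi^3).$$
The difference is $-\frac{32}{75}\xi^2+O(\xi^3)$, so the order $d^{-2}$ is attained. Without the shift the error would be of order $d^{-1}$.

## 5. Proofs of the main results

We use standard identities for Schur functions [21, Ch. I]. We regard $\mathsf s_\lambda$ as a polynomial in $h=(h_1,h_2,\dots)$, where $kh_k$ is the $k$th power sum. Then $\Theta_n$ is a constant multiple of $\mathsf s_{\lambda^{(n)}}$, with $\lambda^{(n)}=(n,n-1,\dots,1)$. This Schur function does not depend on the even variables; see Sec. 5.2.

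### 5.1. Proof of Proposition 1

The series $w=\epsilon+\cdots$ is odd. Hence the odd coefficients of any series in $\epsilon$ and its odd coefficients in $w$ are related by a triangular matrix with unit diagonal. We may therefore replace $[\epsilon^k]$ by $[w^k]$ in (3).

Apply the Cauchy–Binet formula, as in [6], and then the Jacobi–Trudi formula. With $y=y(z)$ this gives
$$\tau^{(l)}=4^{-\Gamma_{N-1}}\sum_\lambda4^{-|\lambda|}\,\mathsf s_{\lambda^{(N)}/\lambda}(y+l\sigma)\,\overline{\mathsf s_{\lambda^{(N)}/\lambda}(y-l\sigma)}.$$
Distinct monomials in $g_1,g_2,\dots$ are orthogonal, and $\mathbb E|kg_k|^{2j}=4^{-kj}k^jj!$. In weight $j$, the expectation is thus $4^{-j}$ times the Hall inner product, so
$$\mathbb E\big[\mathsf s_\lambda(g)\overline{\mathsf s_{\lambda'}(g)}\big]=4^{-|\lambda|}\delta_{\lambda\lambda'}$$
for any two partitions $\lambda,\lambda'$. Since $\mathsf s_{\lambda^{(N)}}(y+g)=\sum_\lambda\mathsf s_{\lambda^{(N)}/\lambda}(y)\mathsf s_\lambda(g)$, formula (8) follows. ∎

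We record two properties of $\mathcal Q$. First, completing the square in the density $\mathrm e^{-4|g_1|^2}$ gives
$$\mathcal Q[\mathrm e^{\gamma h_1}T]=\mathrm e^{2\mathrm i\operatorname{Im}\gamma}\,\mathcal Q\big[T(\cdot+\tfrac14\bar\gamma\mathbf 1)\big]. \tag{20}$$
Second, $\mathcal Q$ is smooth on the compact projective space of polynomials of weight at most $\Gamma_n$, and translations act smoothly on this space. Hence $U_n$ is bounded and globally Lipschitz.

### 5.2. Proof of Proposition 2

We work with a finite-dimensional part of the Segal–Wilson Grassmannian [16]. Let $\Pi$ be the space of polynomials in $s$ of degree less than $2N$, and let $\partial=d/ds$. Let $X$ be the compact set of $N$-dimensional subspaces $V\subset\Pi$ with $\partial^2V\subset V$. For a basis $v_i$ of $V$, put
$$T_V(h)=\det\big[(\partial^{j-1}\mathrm e^{h(\partial)}v_i)(0)\big]=\sum_E\pi_E(V)\,\mathsf s_{\lambda(E)}(h). \tag{21}$$
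The second equality is the Cauchy–Binet formula. Here $E=\{k_1<\dots<k_N\}$, the $\pi_E$ are the Plücker coordinates in the basis $s^k/k!$, and $\lambda(E)$ has parts $k_i-i+1$.

The operator $\partial^2$ is nilpotent on $V$, so $T_V$ is independent of the even variables. The restriction $T_V(s\mathbf 1)$ is the Wronskian of $V$, so it is not identically zero. Let $V(y)\in X$ be the image of the odd polynomials under $\mathrm e^{y(\partial)}$. It has the basis $S_{2i-1}(y+s\mathbf 1)$, and $T_{V(y)}(h)$ is proportional to $\Theta_N(y+h)$.

The vanishing orders at $0$ of the nonzero elements of $V\in X$ form a set of $N$ integers, closed under $k\mapsto k-2$ for $k\ge2$. If $m$ is the least missing integer and $n=N-m$, this set must be
$$E_n=\{0,\dots,m-1\}\cup\{m+1,m+3,\dots,m+2n-1\}.$$
For $V=V(y)$ this is the echelon structure found in [11, Lemma 1]. Let $Y_n$ be the set of $V\in X$ with order set $E_n$.

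For $V\in Y_n$, an echelon basis shows that $\pi_{E_n}\ne0$, and that $\pi_E=0$ unless $\lambda(E)\supseteq\lambda(E_n)=\lambda^{(n)}$. Thus $T_V(s\mathbf 1)$ vanishes to order exactly $\Gamma_n$. Consequently $\Sigma_n=\{y:V(y)\in Y_n\}$.

**Lemma 1.** *Let $V_0\in Y_n$ with $n\ge1$. There is a holomorphic $\mathbb C^n$-valued function $\beta$ near $V_0$ in the Grassmannian, with $\beta(V_0)=0$, such that for $V\in X$ near $V_0$ and small $b\in\mathbb C^n$,*
$$\mathrm e^{-b(\partial)}V\in Y_n\iff b=\beta(V).$$

*Proof.* Let $k_*=\max E_n=N+n-1$. In the chart $\pi_{E_n}\ne0$ there is a unique $v_V\in V$ with $v_V^{(k_*)}(0)=1$ and $v_V^{(k)}(0)=0$ for the other $k\in E_n$. Put $\chi_k(V)=v_V^{(k_*-k)}(0)$ for $k=1,3,\dots,2n-1$.

An element $V\in X$ of this chart lies in some $Y_{n'}$ with $n'\le n$. We have $n'=n$ exactly when $V$ contains an element of order $k_*$, that is, when $\chi(V)=0$.

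Differentiate $v_{\mathrm e^{-b(\partial)}V_0}$ with respect to $b_j$ at $b=0$. The result is $-\partial^jv_{V_0}+v'$ with $v'\in V_0$, and its derivatives of orders in $E_n$ vanish at $0$. The polynomial $\partial^jv_{V_0}$ has order $k_*-j\notin E_n$, while the order of $v'$, if $v'\ne0$, lies in $E_n$. Hence $v'$ has order greater than $k_*-j$.

It follows that $\partial\chi_k/\partial b_j$ is $-1$ for $k=j$ and $0$ for $k>j$. The implicit function theorem applies. ∎

*Part 1.* The congruence (9) says that $\mathrm e^{y(w)}P(-w)$ is even modulo $w^{2N}$. Equivalently, $(P(-\partial)v)(0)=0$ for all $v\in V(y)$. The functionals $v(0),\dots,v^{(k)}(0)$ are independent on $V\in Y_n$ exactly when $k<m$. So the least degree is $m$, and the monic $P$ of that degree is unique. By Cramer's rule, its coefficients are locally restrictions of holomorphic functions of $y$. For $m=0$, (9) forces $y=0$.

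*Part 2.* Since $\mathrm e^{-b(\partial)}V(y)=V(y-b)$, Lemma 1 gives the graph. Differentiate (9) along a curve in $\Sigma_n$, with $P$ monic, and multiply by $P(-w)$. This gives
$$2D\dot y\equiv\dot P(w)P(-w)-P(w)\dot P(-w)\pmod{w^{2N}},$$
whose right side has degree less than $2m$.

Let $b$ be the linear part of $\mathfrak b(y^0+\delta)$. Then $\delta-b$ is tangent to $\Sigma_n$, and $\deg(Db)<2N$. Hence $(D\delta\bmod w^{2N})-Db$ has degree less than $2m=\deg D$, which proves (10).

*Part 3.* Let $P_1$ and $P_2$ have least degree for $y$ and $y'$. Then $P_1(w)P_2(-w)$ satisfies (9) for $y-y'\in\Sigma_0$. Its degree $2N-n-n'$ is therefore at least $N$. ∎

### 5.3. Estimates uniform in the parameters

In this subsection, constants depend only on $N$ unless stated otherwise.

**Lemma 2.**

(a) *For all $y$ and all $\rho>0$, each coefficient of weight $j$ in the polynomial $h\mapsto\Theta_N(y+h)$ has modulus at most $C\rho^{-j}\max_{|s|=\rho}|p_y(s)|$.*

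(b) *Let $y\in\Sigma_n$, and write $p_y(s)=\omega s^{\Gamma_n}G(s)$ with $G(0)=1$. If $G$ has no zero in $|s|<d$, then*
$$\Theta_N(y+h)=\omega\big[\Theta_n(h)G(h_1)+\Delta(h)\big]. \tag{22}$$
*Every monomial of $\Delta$ contains some $h_k$ with $k\ge3$, has weight $\Gamma_n+j$ with $j\ge2$, and has coefficient $O(d^{-j})$.*

*Proof.* (a) The ratio of the largest coefficient of $T_V$ to $\max_{|s|=1}|T_V(s\mathbf 1)|$ is continuous on the compact set $X$. This gives the case $\rho=1$, and homogeneity gives the others.

(b) Since $|G|\le2^{\Gamma_N}$ on $|s|=d$, the coefficient bound follows from (a). By definition $\Delta(s\mathbf 1)=0$, so no monomial is a pure power of $h_1$. It remains to show that $j\ge2$.

By (21), the lowest-weight part of $\Theta_N(y+h)$ is $\omega\Theta_n(h)$. The next part is $\sum_{i=1}^{n+1}c_i\mathsf s_{\lambda^{(n)}+\square_i}$, where $\square_i$ denotes a box in row $i$. This sum is annihilated by $\partial/\partial h_2$. By the Murnaghan–Nakayama rule, that derivative removes a horizontal domino with sign $+$ and a vertical domino with sign $-$. Therefore
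$$\sum_{i=1}^n(c_i-c_{i+1})\,\mathsf s_{\lambda^{(n)}-\square_i}=0.$$
So all $c_i$ are equal, and by Pieri's rule the sum is a multiple of $h_1\Theta_n(h)$. Setting $h=s\mathbf 1$ identifies the multiple as $\omega G'(0)$. ∎

The next lemma shows that an isolated group of roots always comes from a nearby multiple root.

**Lemma 3.** *There is $K$ with the following property. Suppose $p_y$ has exactly $\nu$ roots in $|s|\le r$ and none in $r<|s|<d$, where $d\ge Kr>0$. Then $\nu=\Gamma_n$ for some $n$. Moreover, there is $b\in\mathbb C^n$ with $\langle b\rangle\le Kr$ such that $y-b\in\Sigma_n$ and $p_{y-b}$ has no nonzero root in $|s|<d/2$.*

*Proof.* Otherwise take counterexamples $(y^i,r_i,d_i)$ for $K=i$, and rescale so that $d_i=1$. Then $r_i\to0$. Along a subsequence, $\nu$ is constant and $V(y^i)\to V_0\in Y_n$ for some $n$. By Hurwitz's theorem, $\nu=\Gamma_n$ and $T_{V_0}(s\mathbf 1)$ has no zero in $0<|s|<1$. If $n=0$, the conclusion holds with $b=0$. So $n\ge1$.

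Put $b^i=\beta(V(y^i))\to0$. Then $y^i-b^i\in\Sigma_n$ and $V(y^i-b^i)\to V_0$. For large $i$, the polynomial $p_{y^i-b^i}$ therefore has no nonzero root in $|s|<1/2$. Since these are counterexamples, $\rho_i:=\langle b^i\rangle>ir_i$.

Pass to a subsequence with $\rho_i^{-1}\cdot b^i\to\hat b$, so that $\langle\hat b\rangle=1$. Since $\rho_i\to0$, formula (22) at $y^i-b^i$ gives
$$\omega_i^{-1}\rho_i^{-\Gamma_n}\,p_{y^i}(\rho_is)\to\Theta_n(\hat b+s\mathbf 1).$$
The left side has $\Gamma_n$ roots in $|s|\le1/i$, so the limit is $s^{\Gamma_n}$. Proposition 2 with $N=n$ forces $\hat b=0$, a contradiction. ∎

**Lemma 4.** *Let $y$, $n$, $G$ and $d$ be as in Lemma 2(b), and let $b\in\mathbb C^N$ with $|b|\le B$. For $|\zeta|\le d/4$ put $H=b+\ell(\zeta)$ and $\gamma(\zeta)=(G'/G)(\zeta+b_1)$. For large $d$, with all constants depending only on $N$ and $B$, we have $\gamma=O(d^{-1})$ and*
$$U_N(y+H)=\mathrm e^{2\mathrm i\operatorname{Im}\gamma(\zeta)}\,U_n\big(H+\tfrac14\overline{\gamma(0)}\,\mathbf 1\big)+O(d^{-2}). \tag{23}$$
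*If also $|\zeta|\ge d/8$, then*
$$\partial_1\log\Theta_N(y+H)=\gamma(\zeta)+\Gamma_n/\zeta+O(d^{-2}). \tag{24}$$

*Proof.* Put $\rho=1+|\zeta|\le d$. All entries of $H$ are $O(\rho)$, because $\ell$ is linear. A monomial of $\Delta$ of weight $\Gamma_n+j$ has ordinary degree at most $\Gamma_n+j-2$. Since $d^{-j}\rho^{j-2}\le d^{-2}$, it follows that
$$\Delta(H+h)=O\big(d^{-2}\rho^{\Gamma_n}(1+|h|)^{\Gamma_N}\big).$$
Next, $|H_1|\le d/2$. Factoring $G$ gives $|G(H_1)|\ge2^{-\Gamma_N}$, $\gamma=O(d^{-1})$, $\gamma'=O(d^{-2})$ and
$$G(H_1+h_1)/G(H_1)=1+\gamma h_1+O\big(d^{-2}(1+|h|)^{\Gamma_N}\big).$$
With $R(h)=\rho^{-\Gamma_n}\Theta_n(H+h)$, formula (22) becomes
$$\frac{\Theta_N(y+H+h)}{\omega\,G(H_1)\,\rho^{\Gamma_n}}=\mathrm e^{\gamma h_1}R(h)+O\big(d^{-2}\mathrm e^{2|h|}\big). \tag{25}$$

The coefficients of $R$ are $O(1)$, and those of $\partial_1R$ are $O(\rho^{-1})$. The coefficient of $h_1^{\Gamma_n}$ in $R$ is $\rho^{-\Gamma_n}$, and $|R(0)|=1+O(\rho^{-1})$. So for every $\rho$, some coefficient is bounded away from zero. By orthogonality of monomials, $\mathbb E|R(g)|^2$ is bounded below. For large $d$, the same is true of $\mathbb E|\mathrm e^{\gamma g_1}R(g)|^2$.

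Hence (25) gives $U_N(y+H)=\mathcal Q[\mathrm e^{\gamma h_1}R]+O(d^{-2})$. Now apply (20). Replacing $\gamma(\zeta)$ by $\gamma(0)$ in the shift changes the coefficients of the shifted polynomial by $O(\rho d^{-2}\cdot\rho^{-1})$. This proves (23).

For (24), differentiate (25) in $h_1$ at $h=0$, using Cauchy's estimate for the error. Then use
$$\Theta_n(H)=H_1^{\Gamma_n}+O(\rho^{\Gamma_n-2}),\qquad\partial_1\Theta_n(H)=\Gamma_nH_1^{\Gamma_n-1}+O(\rho^{\Gamma_n-3}), \tag{26}$$
together with $H_1=\zeta+O(1)$ and $\rho\asymp d$. ∎

We need two consequences. Suppose $p_y$ has no root in $|s|<L$, with $L$ large. Lemma 4 with $n=0$ and Lemma 2(a) give
$$U_N(y)=\exp\big(2\mathrm i\operatorname{Im}\partial_1\log\Theta_N(y)\big)+O(L^{-2}),\qquad\partial_k\partial_1\log\Theta_N(y)=O(L^{-k-1}). \tag{27}$$
Now let $|b|\le B$ and let $|\zeta|$ be large. By homogeneity, the roots of $\Theta_n(b+\ell(\zeta)+s\mathbf 1)$ are $-\zeta+O(|\zeta|^{1/3})$. So (27) at order $n$ and (26) give, with constants depending also on $B$,
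$$U_n(b+\ell(\zeta))=\exp\big(2\mathrm i\operatorname{Im}(\Gamma_n/\zeta)\big)+O(|\zeta|^{-2}). \tag{28}$$

The last lemma relates the zeros of $F$ to the roots of the polynomials $p_{y(z)}$. Put $\Lambda=4^{\Gamma_N}$. Call $\rho$ *admissible for $z$* if $\rho\ge\rho_0$ and $p_{y(z)}$ has no root in $\rho/2<|s|<2\rho$.

**Lemma 5.** *For a suitable $\rho_0\ge1$ the following holds. If $\rho$ is admissible for $z$, then $F$ has no zero on the circle of radius $\rho$ about $z$, and its winding number there is the number of roots of $p_{y(z)}$ in $|s|<\rho$. Every interval $[L,\Lambda L]$ with $L\ge\rho_0$ contains an admissible radius.*

*Proof.* Write $p=p_{y(z)}$. On $|s|=\rho$, factoring gives $\max|p|\le3^{\Gamma_N}\min|p|$.

We have $F(z+s)=\Theta_N(y(z)+\ell(s))$. This differs from $p(s)$ only by monomials containing some $\ell_k(s)$ with $k\ge3$. Such a monomial of weight $j$ is $O(\rho^{j-2})$. By Lemma 2(a),
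$$|F(z+s)-p(s)|\le C\rho^{-2}\max|p|<|p(s)|$$
once $\rho_0$ is large. The two winding numbers therefore agree.

Finally, the radii $4^jL$ with $0\le j\le\Gamma_N$ give $\Gamma_N+1$ disjoint annuli, and one of them contains no root. ∎

### 5.4. Proof of Theorem 1 and its corollaries

Constants now depend on $N$ and $r$, and $d$ is large.

*Step 1: orders and local parameters.* Choose admissible radii for $z_j$ in $[2\rho_0r,2\Lambda\rho_0r]$ and in $[d/(2\Lambda),d/2]$. The function $F$ has no zero in $r<|z-z_j|\le d/2$, so its winding numbers on the two circles agree.

By Lemma 5, $p_{y(z_j)}$ has no root in $2\Lambda\rho_0r<|s|<d/(2\Lambda)$. Its number of roots in $|s|\le2\Lambda\rho_0r$ equals the winding number, and it is positive because $F(z_j)=0$.

Lemma 3 now provides $n_j\ge1$ and $b^{(j)}$ with $\langle b^{(j)}\rangle\le C_Nr$ and $y^{(j)}:=y(z_j)-b^{(j)}\in\Sigma_{n_j}$. The corresponding factor $G_j$ has no zero in $|s|<d':=d/(4\Lambda)$.

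Since $F(z)\sim z^{\Gamma_N}$ at infinity, the winding numbers add up to $\Gamma_N$. For $i\ne j$ we have $y^{(i)}-y^{(j)}=\ell(z_i-z_j)+O(1)$, and $\Theta_N$ does not vanish at this vector by (26). Part 3 of Proposition 2 completes the proof of (13).

*Step 2: the far field.* Let $L(z)=\min_j|z-z_j|$, and suppose $L(z)\ge d'/8$. The disc of radius $L(z)/2$ about $z$ contains no zero of $F$. By Lemma 5, $p_{y(z)}$ has no root in $|s|<L(z)/(2\Lambda)$.

Put $\psi(z)=(\partial_1\log\Theta_N)(y(z))$. Since $\partial_{\bar z}y_1=0$ and the other $\partial_{\bar z}y_k$ are constants, (27) gives
$$\hat q^{[N]}(z;a)=\mathrm e^{2\mathrm i\operatorname{Im}\psi(z)}+O(d^{-2}),\qquad\partial_{\bar z}\psi=O(L(z)^{-4}). \tag{29}$$

*Step 3: the phase.* The function $\gamma_j(z)=(G_j'/G_j)(z-z_j+b_1^{(j)})$ is holomorphic for $|z-z_j|\le d'/4$. Let $\varphi_j$ be a smooth cutoff supported in this disc, equal to $1$ for $|z-z_j|\le d'/8$, with gradient $O(d^{-1})$. Define
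$$W=\Big(1-\sum_j\varphi_j\Big)\psi+\sum_j\varphi_j\Big(\gamma_j+\frac{\Gamma_{n_j}}{z-z_j}\Big)-\sum_j\frac{\Gamma_{n_j}}{z-z_j}.$$
This function is smooth on $\mathbb C$ and tends to $0$ at infinity. On each annulus $d'/8\le|z-z_j|\le d'/4$, the two expressions being glued differ by $O(d^{-2})$, by (24). Together with (29), this gives
$$|\partial_{\bar z}W|\le C\sum_j\frac{d}{(d+|z-z_j|)^4}.$$
The Cauchy–Pompeiu formula and the substitution $\zeta=z_j+d\zeta'$ in the $j$th term yield
$$|W(z)|\le\frac1\pi\int_{\mathbb C}\frac{|\partial_{\bar\zeta}W(\zeta)|}{|z-\zeta|}\,\mathrm d^2\zeta\le Cd^{-2}.$$
Using (24) once more on the annuli, we conclude that
$$\psi(z)=\sum_i\frac{\Gamma_{n_i}}{z-z_i}+O(d^{-2})\qquad\text{if }L(z)\ge d'/8, \tag{30}$$
$$\gamma_j(z)=\sum_{i\ne j}\frac{\Gamma_{n_i}}{z-z_i}+O(d^{-2})\qquad\text{if }|z-z_j|\le d'/8. \tag{31}$$

*Step 4: the product.* Let $Q_j$ be the $j$th factor in (15). It is bounded, and by (28),
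$$Q_j(z)=\exp\Big(2\mathrm i\operatorname{Im}\frac{\Gamma_{n_j}}{z-z_j}\Big)+O(d^{-2})\qquad\text{for }|z-z_j|\ge d'/8.$$
If $L(z)\ge d'/8$, then (15) follows from (29) and (30).

If $|z-z_j|\le d'/8$, apply (23) to $y(z)=y^{(j)}+b^{(j)}+\ell(z-z_j)$. By (31), $\gamma_j(z_j)=\mu_j+O(d^{-2})$. Since $U_{n_j}$ is Lipschitz, the second factor in (23) is $Q_j+O(d^{-2})$. Again by (31), the first factor is $\prod_{i\ne j}Q_i+O(d^{-2})$. This proves Theorem 1. ∎

*Proof of Corollary 1.* The set $Z$ is nonempty, because $F$ has nonzero winding number at infinity. By Lemma 5, each connected component of $Z$ lies within $\Lambda\rho_0$ of any of its points. By Milnor's theorem [22], a real algebraic subset of $\mathbb R^2$ defined by equations of degree at most $k$ has at most $k(2k-1)$ components. Here we may take $k=\Gamma_N$.

Choose one point in each component, and set $r=\Lambda\rho_0$. Let
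$$d(r)=\max\{d_0(N,r),\,(C(N,r)/\eta)^{1/2}\}.$$
While two chosen points are closer than $d(r)$, discard one of them and replace $r$ by $r+d(r)$. The discs still cover $Z$, and the number of steps is bounded in terms of $N$. This proves the first assertion.

For a sequence, pass to a subsequence in which the number of components is constant and each distance between chosen points is either bounded or divergent. Keep one point from each class of points at bounded distance. Theorem 1 then applies with fixed $r$ and $d\to\infty$. Along a further subsequence, the $n_j$ are constant and the $a^{(j)}$ converge. The Lipschitz property of $U_{n_j}$ finishes the proof. ∎

*Proof of Corollary 2.* By Corollary 1 with $\eta=1$ and by (13), the set $Z$ is covered by at most $\Gamma_N$ discs of radius $r_N=r(N,1)$. If $d>2r_N$, each disc contains at most one of the given zeros, and hence exactly one. So Theorem 1 applies to the given zeros with $r=2r_N$, and (13) forces $n_j=1$.

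The number $-b^{(j)}_1$ is a bounded root of $p_{y(z_j)}$. By Step 1, the only such root is $0$. Formula (15) therefore becomes (16). ∎

### 5.5. Proof of Theorem 2

Put $f^\sharp=f(z_*;a)-b$. By construction, $f^\sharp\in\Sigma_n$, $A^{-1}\cdot f^\sharp\to y^0$ and $\langle b\rangle=o(|A|)$. We first transfer this information from the variable $\epsilon$ to the variable $w$.

The space $V(A^{-1}\cdot f^\sharp)$ converges within $Y_n$. It therefore has a basis $s^k+\sum_{l>k}c_{kl}s^l$, $k\in E_n$, with bounded $c_{kl}$. By homogeneity, $V(f^\sharp)$ has the basis $s^k+\sum_{l>k}c_{kl}A^{k-l}s^l$. So $V(f^\sharp)$ lies within $O(|A|^{-1})$ of $V_n=\operatorname{span}\{s^k:k\in E_n\}\in Y_n$.

Define a linear automorphism $J$ of $\Pi$ by requiring $(\tilde\phi(\partial)Jv)(0)=(\phi(\partial)v)(0)$ for all series $\phi$. It preserves degree and parity, and it satisfies $J\phi(\partial)=\tilde\phi(\partial)J$. Hence $JV(f^\sharp)=V(\tilde f^\sharp)$ and $JV_n=V_n$.

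Lemma 1 at $V_n$ now gives $b'\in\mathbb C^n$ with $|b'|=O(|A|^{-1})$ and $y':=\tilde f^\sharp-b'\in\Sigma_n$. Since $A^{-1}\cdot y'\to y^0\in\Sigma_n$, the nonzero roots of $p_{y'}$ have modulus at least a constant times $|A|$. We have the exact identity
$$y(z)=y'+H,\qquad H=b'+\tilde b+\ell(z-z_*).$$
Part 1 follows from (23), the Lipschitz property of $U_n$ and (8).

For part 2, formula (22) gives, whenever $\langle H\rangle\le|A|$,
$$\omega^{-1}\Theta_N(y'+H)=\Theta_n(H)+O\big(\langle H\rangle^{\Gamma_n+1}/|A|\big).$$
Write $\zeta=z-z_*$. Then $\langle H-\zeta\mathbf 1\rangle=O(\rho+|\zeta|^{1/3})$. For $R\rho\le|\zeta|\le c|A|$ it follows that
$$\frac{F(z)}{\omega\,\zeta^{\Gamma_n}}=1+O(R^{-1}+c)+o(1).$$
This is nonzero if $R$ is large and $c$ is small.

In the remaining region we have, locally uniformly in $s$ and $s'$,
$$\omega^{-1}\rho^{-\Gamma_n}\,p_{y(z_*+\rho s)}(\rho s')\to\Theta_n\big(\hat b+(s+s')\mathbf 1\big).$$
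Taking $s'=0$ gives the locations of the zeros of $F$ and the winding numbers.

If $\hat s$ is simple, Hurwitz's theorem in $s'$ shows that $y(\hat z)\in\Sigma_1$. It also shows that the other roots of $p_{y(\hat z)}$ have modulus at least a constant times $\rho$. Lemma 4 with $n=1$ and $b=0$ gives the Peregrine approximation. ∎

### 5.6. Proof of Theorem 3

*Part 1.* Put $\zeta=z_1-z_2$, $b^{(j)}=\tilde a^{(j)}$ and $Y=\ell(\zeta)-b^{(1)}+b^{(2)}$. As $d\to\infty$, the vector $\zeta^{-1}\cdot Y$ tends to $\mathbf 1$, which lies in the open set $\Sigma_0$. By Proposition 2, its polynomial of least degree, normalized by $P(0)=1$, tends to $\vartheta_N$. Hence $Y=\sum_{i=1}^Nu(\zeta\xi_i)$ with $\xi_i\to\xi_i^0$. Define
$$y^{(1)}=\sum_{i\le n_2}u(\zeta\xi_i),\qquad y^{(2)}=\sum_{i>n_2}u(-\zeta\xi_i),$$
so that $y^{(1)}-y^{(2)}=Y$.

By part 1 of Proposition 2, $y^{(j)}\in\Sigma_{n_j'}$ with $n_j'\ge n_j$. By part 3, $n_1'+n_2'\le N$, so $n_j'=n_j$. The same argument applies to the limits of $\zeta^{-1}\cdot y^{(j)}$. Therefore the nonzero roots of $p_{y^{(j)}}$ have modulus at least a constant times $d$.

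Choose $a$ so that $\tilde a=y^{(1)}+b^{(1)}-\ell(z_1)$. Then $y(z_j)=y^{(j)}+b^{(j)}$ for both $j=1$ and $j=2$. Lemma 4 and the Lipschitz property give the claim.

*Part 2, necessity.* By (28), a rogue wave of order $n$ equals $1+2\mathrm i\Gamma_n\operatorname{Im}z^{-1}+O(|z|^{-2})$ at infinity. So the function determines its order, and it is nonconstant if $n\ge1$.

Apply Corollary 1 to the given sequence. Along a further subsequence, each of the two local limits is either the constant $1$ or a translate of one factor. The first case is excluded. The two factors are different because $|z_1^k-z_2^k|\to\infty$. Then (13) gives $n_1+n_2\le N$.

*Part 2, sufficiency.* If $n_1+n_2=N$, use part 1. Otherwise put $N'=N-n_1>n_2$. Part 1 for the orders $n_2$ and $N'-n_2$ shows that the second prescribed wave is a locally uniform limit of waves of order $N'$. Pair each of these with the first prescribed wave by part 1, and take a diagonal sequence. ∎

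## 6. Conclusions and Discussions

Every $N$th-order rogue wave of the NLS equation is uniformly close to a product of well-separated rogue waves with bounded parameters. Their positions and orders are read from the zeros and winding numbers of the single polynomial $F$. Apart from the multiplication of their tails, the waves interact at first order only through the shifts (14), and the remaining error has the sharp order $d^{-2}$. Every multiple root can carry an arbitrary rogue wave of the corresponding order, and $n_1+n_2\le N$ is the only obstruction to the coexistence of two waves.

Two questions remain open. Our constants come partly from compactness, so we have no explicit control of their growth with $N$. We also do not determine which collections of three or more orders satisfying (13) actually occur.
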